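\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{\hfill$\blacksquare$\medskip}
\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\mathcal O}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\dec}{\mathrm{dec}}
\def\np{{\rm NP}}
\def\szk{{\rm SZK}}
\def\am{{\rm AM}}
\def\bpp{{\rm BPP}}
\def\co{{\rm co}}

\title{The Computational Complexity of\\ Approximate Statistical Obfuscation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate statistical obfuscator may err on an $\eps$ fraction of inputs, and must map equivalent circuits to distributions within statistical distance $\delta$ of each other. Such obfuscators exist for trivial reasons when $2\eps+\delta\ge 1$. Brakerski, Brzuska and Fleischhacker (CRYPTO 2016) ruled them out under standard assumptions when $2\eps+3\delta<1$. They left open the region in between, part of which would yield public-key encryption from one-way functions. We close this gap. Suppose that there is an obfuscator for which $1-2\eps-\delta$ is at least inverse polynomial in the circuit size. We prove the following:
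\begin{itemize}
\item If one-way functions exist, then $\np\subseteq\szk$. The trivial obfuscator is therefore optimal unless the polynomial hierarchy collapses.
\item If auxiliary-input one-way functions exist, then $\co\np\subseteq\am$. An infinitely-often form of this conclusion follows from the worst-case assumption $\szk\ne\bpp$.
\item Both statements remain true if the security guarantee is weakened by an arbitrary polynomial multiplicative factor.
\end{itemize}
\end{abstract}

\section{Introduction}

An indistinguishability obfuscator \cite{Barak} rewrites a circuit so that the result hides which of the equivalent circuits it came from. Obfuscation is among the most powerful tools in cryptography. For instance, Sahai and Waters \cite{SW} used it to turn any one-way function into public-key encryption, a task for which there is no black-box construction \cite{IR}. An obfuscator whose security is statistical, and so needs no hardness assumption, would accomplish this task outright.

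Goldwasser and Rothblum \cite{GR} showed that a perfectly correct statistical obfuscator collapses the polynomial hierarchy. Volkovich \cite{Vol} simplified the proof and extended it to imperfect obfuscators. The argument of \cite{GR} compares the obfuscation of a formula with that of the zero circuit. It fails once the obfuscator may err on a fraction $\eps$ of the inputs, because a formula with few satisfying assignments can then be replaced by zero. Yet approximate correctness is enough for public-key encryption.

Brakerski, Brzuska and Fleischhacker \cite{BBF} studied approximate obfuscators in which equivalent circuits lead to distributions at distance at most $\delta$. They call these \emph{correlation obfuscators}. Assuming one-way functions, they proved that $\np\subseteq\am\cap\co\am$ if $2\eps+3\delta$ is noticeably below $1$. They also observed that there is a trivial construction beyond the line $2\eps+\delta=1$. Between the two regions they found parameters that still give public-key encryption from one-way functions, and they singled out this gap for further study. It contains, for example, the point $\eps=1/100$, $\delta=1/2$. We know of no later work that narrows it.

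We show that the impossibility extends all the way to the trivial line. We also strengthen the conclusion to $\np\subseteq\szk$, and we give a version that needs only worst-case hardness.

Our plan has parallels in the study of Markov chain convergence by Bhatnagar, Bogdanov and Mossel \cite{BBM}. They plant a formula in a fixed, well-behaved object by modifying it only at the satisfying assignments. They also turn questions about a sampler into questions about the \emph{overlap} $\sum_\omega\min\{p(\omega),p'(\omega)\}$ of two samplable distributions, which a prover can certify. For us the well-behaved object is a puncturable pseudorandom function, a choice that is due to \cite{BBF}.

The new step is the use we make of overlap. The proof in \cite{BBF} compares the satisfiable case with the unsatisfiable one and appeals to security three times, losing $\delta$ each time. We appeal to it once. We show that on a noticeable part of its output, the obfuscator discloses the satisfying assignment itself, in the information-theoretic sense. The rest of the output may disclose false assignments. However, only a few of these can carry noticeable probability, and overlap tests suffice to check each of them against the formula.

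\section{Results}

We first fix the notion of obfuscation. The circuits to be obfuscated have one output bit, and can be padded to any larger size. The parameters $\eps,\delta\in[0,1]$ and $\lambda\ge1$ below may depend on the size $s$ of the circuit and on its number of inputs.

\begin{definition}[Obfuscator]
An \emph{$(\eps,\delta,\lambda)$-obfuscator} is a probabilistic polynomial time algorithm $\Ob$ that maps each circuit to a circuit on the same inputs, and has two properties.
\begin{itemize}
\item \emph{Correctness.} For every circuit $C$ we have $\Pr[\Ob(C)(y)\ne C(y)]\le\eps$, where the probability is over a uniform input $y$ and the coins of $\Ob$.
\item \emph{Security.} For all circuits $C,C'$ of equal size that compute the same function, and every set $S$,
\[
\Pr[\Ob(C)\in S]\le\lambda\Pr[\Ob(C')\in S]+\delta .
\]
\end{itemize}
The obfuscator is \emph{nontrivial} if there is a polynomial $q$ such that $1-2\eps-\delta\ge 1/q(s)$ and $\lambda\le q(s)$.
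\end{definition}

When $\lambda=1$, security says that $\Ob(C)$ and $\Ob(C')$ are within statistical distance $\delta$, and we recover the correlation obfuscators of \cite{BBF}. Larger values of $\lambda$ ask less of the obfuscator.

To see where the threshold comes from, consider the algorithm that outputs $C$ with probability $\delta$, and otherwise outputs the constant $0$ or the constant $1$ at random. It errs with probability $(1-\delta)/2$, and its outputs on any two circuits are within distance $\delta$. So for every dyadic constant $\delta$ there is an $(\eps,\delta,1)$-obfuscator whenever $2\eps+\delta\ge1$. This is the trivial construction mentioned above.

\subsection{Given One-Way Functions}

Our main result says that no noticeable improvement on this construction is possible. Here $\szk$ is the class of promise problems with statistical zero-knowledge proofs. One-way functions need only be secure against uniform algorithms.

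\begin{theorem}\label{thm:main}
If one-way functions exist and there is a nontrivial obfuscator, then $\np\subseteq\szk$.
\end{theorem}

The conclusion implies $\co\np\subseteq\am$, which collapses the polynomial hierarchy \cite{BHZ}. Thus if one-way functions exist and the hierarchy is infinite, then for a constant $\eps$ and a dyadic constant $\delta$,
\[
\text{an $(\eps,\delta,1)$-obfuscator exists if and only if }\ 2\eps+\delta\ge1 .
\]
In particular, the route to public-key encryption left open in \cite{BBF} is closed. Note that the margin $1-2\eps-\delta$ may be much smaller than $1/s$.

\subsection{Worst-Case Assumptions}

Some hardness assumption is to be expected in Theorem~\ref{thm:main}. An algorithm that learns circuits from membership queries under the uniform distribution is an obfuscator with $\delta=0$, since its output depends only on the function and the size bound. We can, however, weaken the assumption considerably.

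\begin{definition}[see \cite{OW}]
An \emph{auxiliary-input one-way function} is a family $\{G_\alpha\}$, indexed by strings $\alpha$, where $G_\alpha$ takes inputs of length polynomial in $|\alpha|$ and is computable in polynomial time given $\alpha$. We require that for every probabilistic polynomial time algorithm $I$, every polynomial $p$, and all large $n$, there is some $\alpha\in\B^n$ for which $I(\alpha,G_\alpha(x))$ finds a preimage with probability below $1/p(n)$ over a uniform $x$. In the \emph{infinitely-often} variant this is required only for infinitely many $n$.
\end{definition}

\begin{theorem}\label{thm:aux}
Suppose that there is a nontrivial obfuscator.
\begin{itemize}
\item If auxiliary-input one-way functions exist, then $\co\np\subseteq\am$.
\item If some language in $\szk$ is not in $\bpp$, then unsatisfiability has an $\am$ protocol that is sound on all input lengths and complete on infinitely many.
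\end{itemize}
\end{theorem}

The second part makes no average-case assumption. It uses the theorem of Ostrovsky \cite{Ost} (see also \cite{OW}) that a language in $\szk\setminus\bpp$ yields an infinitely-often auxiliary-input one-way function.

\section{Protocols for overlap}

By a \emph{pair} we mean two circuits that sample distributions $p$ and $p'$ from uniform bits. Its \emph{distance} is the statistical distance $d_{tv}(p,p')$. As in \cite{BBM}, it is convenient to work with the \emph{overlap}
\[
\ov(p,p')=\sum_\omega\min\{p(\omega),p'(\omega)\}=1-d_{tv}(p,p').
\]

\noindent{\bf Problem:} {\sc Statistical Distance} ({\sc SD}).\\
{\bf Input:} A pair.\\
{\bf YES instances:} The distance is at least $2/3$.\\
{\bf NO instances:} The distance is at most $1/3$.

\medskip
The problem {\sc SD} is complete for $\szk$ under Karp reductions \cite{SV}. The class $\szk$ is closed under complement \cite{Oka} and is contained in $\am\cap\co\am$ \cite{For,AH}. We use four polynomial time operations on pairs. The first two are due to Sahai and Vadhan \cite{SV}, and the others are elementary.
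\begin{itemize}
\item \emph{Polarization.} Given a pair and $1^m$, we can build a pair whose distance is at least $1-2^{-m}$ on YES instances of {\sc SD}, and at most $2^{-m}$ on NO instances.
\item \emph{XOR.} Given pairs of distances $d_1,\dots,d_m$, we can build a pair of distance $\prod_i d_i$.
\item \emph{Product.} Sampling from these $m$ pairs independently gives a pair whose distance lies between $\max_i d_i$ and $\sum_i d_i$.
\item \emph{Publishing coins.} Suppose that a randomized polynomial time algorithm outputs a pair. Let both samplers run the algorithm and output its coins along with their sample. The distance of the new pair is the expected distance of the random pair.
\end{itemize}

The next lemma is a special case of the closure properties in \cite{SV}, stated for small overlaps. Given $0<\mu\le1$, call a pair \emph{high} if its overlap is at least $\mu$, and \emph{low} if its overlap is at most $\mu/9$. A pair may be neither.

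\begin{lemma}\label{lem:formula}
Let $\Phi$ be a constant-depth formula with $\wedge$ and $\vee$ gates of unbounded fan-in, whose leaves are labelled by pairs. In time polynomial in $1/\mu$ and the length of the labelled formula, we can build a pair with the following properties.
\begin{itemize}
\item If $\Phi$ is true when exactly the high leaves are true, the distance is at most $1/10$.
\item If $\Phi$ is false when exactly the low leaves are false, the distance is at least $9/10$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each leaf by the XOR of $m=\lceil2/\mu\rceil\le3/\mu$ copies of itself. A high leaf now has distance at most $(1-\mu)^m<1/3$. A low leaf has distance at least $1-m\mu/9\ge2/3$. Polarize, so that these bounds become $\zeta$ and $1-\zeta$, where $1/\zeta$ is ten times the number of leaves.

Evaluate the $\vee$ gates by XOR and the $\wedge$ gates by the product. Consider a subformula with $L$ leaves. By induction, its distance is at most $L\zeta$ if it is true under the first assignment, and at least $1-L\zeta$ if it is false under the second. The depth is constant, so the construction takes polynomial time.
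\end{proof}

\section{Recovering a Hidden Point from an Obfuscation}\label{sec:decode}

Fix a nontrivial obfuscator $\Ob$ and its polynomial $q$. In this section we erase from a pseudorandom function a few values whose locations encode a point $w\in\B^n$. We show that any obfuscation that correlates with the function almost surely determines $w$. Throughout, $n$ is sufficiently large.

We need the following standard consequence of \cite{HILL} and the tree construction of \cite{GGM}.

\begin{theorem}[Puncturable functions \cite{BW,BGI,KPTZ}]\label{thm:prf}
If one-way functions exist, there is a polynomial time computable family $f_k\colon\B^n\to\B^n$, with uniformly random keys $k$ of length polynomial in $n$, and a polynomial time map $(k,x)\mapsto k\{x\}$, such that:
\begin{itemize}
\item From $x$ and $k\{x\}$ one can compute $f_k(y)$ in polynomial time for every $y\ne x$.
\item For uniform $k$, $x$ and $v\in\B^n$, every probabilistic polynomial time algorithm has negligible advantage in distinguishing $(x,k\{x\},f_k(x))$ from $(x,k\{x\},v)$.
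\end{itemize}
\end{theorem}

\subsection{The circuits}

Identify $\B^n$ with the field of $2^n$ elements, so that $+$ is bitwise addition. From now on $k=(k_1,\dots,k_n)$ is a tuple of independent keys. For tuples $y=(y_1,\dots,y_n)$ and $r=(r_1,\dots,r_n)$ of $n$-bit strings, let
\[
F_k(y,r)=\sum_{i=1}^n\langle r_i,f_{k_i}(y_i)\rangle \pmod 2 .
\]
This is the Hadamard encoding of a direct product, as used in hardness amplification \cite{GL,IJKW}. It lets us handle margins below $1/s$ without making the circuits larger.

Let $h=(h_1,\dots,h_n)$ be independent random affine permutations $h_i(w)=a_iw+b_i$. Here $b_i$ is uniform, and $a_i$ is uniform among the $2^{n-1}$ strings whose first bit is $1$. Write $h(w)=(h_1(w),\dots,h_n(w))$. We use two modifications of $F_k$.
\begin{itemize}
\item For $x=(x_1,\dots,x_n)$, the circuit $P_{k,x}$ evaluates the sum above, but omits the $i$th term when $y_i=x_i$. It is built only from $x$ and the punctured keys $k_i\{x_i\}$.
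\item Let $\psi$ be a CNF formula with $n$ variables and at most $2n$ clauses, and let $z\in\B^n$. The circuit $C_{\psi,z,k,h}$ evaluates the sum, but omits the $i$th term when $h_i^{-1}(y_i)+z$ satisfies $\psi$.
\end{itemize}
Pad all these circuits to the same polynomial size $s=s(n)$. If $u$ is the only satisfying assignment of $\psi$, then
\begin{equation}\label{eq:equiv}
C_{\psi,z,k,h}\ \text{ and }\ P_{k,h(u+z)}\ \text{ compute the same function.}
\end{equation}
From here on $\eps,\delta,\lambda$ are the parameters of $\Ob$ on these circuits. Set $\gamma=1/q(s(n))$. Then $1-2\eps\ge\delta+\gamma$ and $\lambda\le1/\gamma$, and $1/\gamma$ is polynomial in $n$.

\subsection{The decoder}

The \emph{reference experiment} does not involve any formula:
\begin{enumerate}
\item Choose $k$, $h$ and a uniform $w\in\B^n$. Let $o=\Ob(P_{k,h(w)})$ and $\sigma=(k,h,o)$.
\item Let $\hat c$ be the average of $(-1)^{o(y,r)+F_k(y,r)}$ over $\lceil128n/\gamma^2\rceil$ independent uniform inputs $(y,r)$. The experiment \emph{passes} if $\hat c\ge\gamma/4$.
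\end{enumerate}

For any triple $\sigma=(k,h,o)$, define
\[
c_\sigma(y)=\E_r\,(-1)^{o(y,r)+F_k(y,r)},\qquad
c(\sigma)=\E_y\,c_\sigma(y),\qquad
g_{\sigma,i}(t)=\E_y\bigl[c_\sigma(y)^2\bigm|y_i=t\bigr].
\]
Let $\theta=\gamma^2/(128n)$, and let $T_i=\{t: g_{\sigma,i}(t)\le\theta\}$. Informally, $T_i$ consists of the values of $y_i$ on which $o$ knows nothing about $F_k$. These sets depend only on $k$ and $o$.

Call $w'\in\B^n$ a \emph{candidate} if $h_i(w')\in T_i$ for every $i$. Let $\dec(\sigma)$ be the candidate if there is exactly one, and $\bot$ otherwise. The decoder appears only in the analysis and is never computed. In the reference experiment, let
\[
\eta=\Pr[\text{the experiment passes and }\dec(\sigma)\ne w].
\]

\begin{lemma}\label{lem:decode}
The reference experiment passes with probability at least $\delta+\gamma/2$. Moreover, there is a probabilistic polynomial time distinguisher, whose advantage in the game of Theorem~\ref{thm:prf} we denote by $\kappa$, such that
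\[
\eta\le\frac n\theta\,(2^{-n}+2\kappa)+2\cdot2^{-n}.
\]
\end{lemma}

The second statement rests on two claims. The first says that $w$ is a candidate, and the second says that nothing else is.

\begin{claim}\label{cl:true}
The probability that $w$ is not a candidate is at most $(n/\theta)(2^{-n}+2\kappa)$.
\end{claim}

\begin{proof}
The tuple $x=h(w)$ is uniform and independent of $k$. Our distinguisher chooses $i\in[n]$ at random and treats its challenge as $(x_i,k_i\{x_i\},v)$. It generates the other keys and the other points $x_j$ itself, builds $P_{k,x}$, and computes $o=\Ob(P_{k,x})$.

Next it chooses a uniform $y$ with $y_i=x_i$. It forms the tuple $V$ with $V_i=v$ and $V_j=f_{k_j}(y_j)$ for $j\ne i$. Finally it chooses uniform $r,r'$ and outputs the sign
\[
(-1)^{o(y,r)+\langle r,V\rangle}\cdot(-1)^{o(y,r')+\langle r',V\rangle}.
\]
Averaged over $r$ and $r'$, this sign equals $\hat o_y(V)^2$, where $\hat o_y(V)=\E_r(-1)^{o(y,r)+\langle r,V\rangle}$.

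If $v=f_{k_i}(x_i)$, then $\hat o_y(V)=c_\sigma(y)$, so the expected sign is $\frac1n\sum_i\E\,g_{\sigma,i}(x_i)$. If $v$ is uniform, then it is independent of $o$, $y$ and the other entries of $V$. Parseval's identity gives $\sum_V\hat o_y(V)^2=1$, so in this case the expected sign is at most $2^{-n}$. The two expectations differ by at most $2\kappa$. Hence
\[
\sum_i\E\,g_{\sigma,i}(x_i)\le n(2^{-n}+2\kappa).
\]
If $w$ is not a candidate then $g_{\sigma,i}(x_i)>\theta$ for some $i$, and the claim follows from Markov's inequality.
\end{proof}

\begin{claim}\label{cl:unique}
The probability that $c(\sigma)\ge\gamma/8$ and some $w'\ne w$ is a candidate is at most $2^{-n}$.
\end{claim}

\begin{proof}
Condition on $w$, $k$, $x=h(w)$ and $o$. This fixes $c(\sigma)$ and the sets $T_i$. The $b_i$ are uniform, and the obfuscator sees $h$ only through $x$. So under this conditioning the slopes $a_i$ are still independent and keep their original distribution.

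Assume $c(\sigma)\ge\gamma/8$, so that $\E_y c_\sigma(y)^2\ge\gamma^2/64$. Let $\beta_i=|T_i|/2^n$. For each $i$, the points with $y_i\in T_i$ contribute at most $\theta$ to this expectation. Therefore the points with $y_i\notin T_i$ for all $i$ contribute at least $\gamma^2/64-n\theta=\gamma^2/128$. As $c_\sigma(y)^2\le1$, we get
\[
\exp\Bigl(-\sum_i\beta_i\Bigr)\ge\prod_i(1-\beta_i)\ge\frac{\gamma^2}{128},
\qquad\text{so}\qquad \sum_i\beta_i=O(\log n).
\]

Fix $w'\ne w$. The points $h_i(w')=x_i+a_i(w+w')$ are independent, and each is uniform on a set of size $2^{n-1}$. By the inequality of arithmetic and geometric means, $w'$ is a candidate with probability at most
\[
\prod_i2\beta_i\le\Bigl(\frac2n\sum_i\beta_i\Bigr)^n\le4^{-n}.
\]
A union bound over $w'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
The circuit $P_{k,x}$ differs from $F_k$ on at most an $n2^{-n}$ fraction of the inputs. By the correctness of $\Ob$,
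\[
\E\,\hat c\ge1-2\eps-2n2^{-n}\ge\delta+3\gamma/4 .
\]
We always have $\hat c\le1$, and $\hat c<\gamma/4$ unless the experiment passes. So it passes with probability at least $\E\,\hat c-\gamma/4\ge\delta+\gamma/2$.

By Hoeffding's inequality, the probability that the experiment passes while $c(\sigma)<\gamma/8$ is at most $e^{-n}$. Adding this to the bounds in Claims~\ref{cl:true} and~\ref{cl:unique} gives the bound on $\eta$.
\end{proof}

\section{Deciding Satisfiability with an Obfuscator}\label{sec:sat}

In this section we prove Theorem~\ref{thm:main}. We begin with formulas that have at most one satisfying assignment.

\medskip
\noindent{\bf Problem:} {\sc UniqueSAT}.\\
{\bf Input:} A CNF formula $\psi$ with $n$ variables and at most $2n$ clauses.\\
{\bf YES instances:} $\psi$ has exactly one satisfying assignment.\\
{\bf NO instances:} $\psi$ is unsatisfiable.

\subsection{Overlap tests}

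The \emph{planted experiment} for $\psi$ chooses $k$, $h$ and a uniform $z\in\B^n$, and sets $\sigma=(k,h,\Ob(C_{\psi,z,k,h}))$. In this experiment, let
\[
\nu(u)=\Pr[\dec(\sigma)=u+z]\qquad(u\in\B^n).
\]
We think of $\nu(u)$ as the probability that the obfuscator discloses the assignment $u$. The total mass of $\nu$ is at most $1$.

For a linear map $\ell\colon\B^n\to\B^m$ over $\mathbb F_2$ and a string $v\in\B^m$, define two samplable distributions.
\begin{itemize}
\item $A_{\ell,v}$: Run the planted experiment and output $(\ell(z)+v,\ \sigma)$.
\item $B_\ell$: Run the reference experiment. Output $(\ell(w),\ \sigma)$ if it passes, and $\bot$ otherwise.
\end{itemize}
Set $\mu=\gamma^2/2$. The next lemma says that the overlap of these distributions tests whether an assignment $u$ with $\ell(u)=v$ is being disclosed. Its first part is the only place where we use the security of $\Ob$.

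\begin{lemma}\label{lem:overlap}
For all $\ell$ and $v$ the following hold.
\begin{enumerate}
\item If $u$ is the only satisfying assignment of $\psi$ and $\ell(u)=v$, then $\ov(A_{\ell,v},B_\ell)\ge\mu$.
\item For every $\psi$, we have $\ov(A_{\ell,v},B_\ell)\le\nu(\ell^{-1}(v))+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A_{\ell,v}$ and $B=B_\ell$. Note that $A(\bot)=0$.

For the first part, let $B'$ be the distribution of $(\ell(w),\sigma)$ in the reference experiment, whether or not it passes. Then $B\le B'$ at every point other than $\bot$. In the planted experiment put $w=u+z$. This point is uniform, and $\ell(z)+v=\ell(w)$. By (\ref{eq:equiv}), for each value of $(k,h,w)$ the two experiments obfuscate equivalent circuits of equal size. Applying security for each value and averaging, we obtain $B'(S)\le\lambda A(S)+\delta$ for every set $S$.

Let $S$ be the set of points $\omega\ne\bot$ with $B(\omega)>A(\omega)$, and let $S'$ be the set of all other points $\omega\ne\bot$. Using $1\le\lambda\le1/\gamma$ and Lemma~\ref{lem:decode},
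\[
\ov(A,B)=A(S)+B(S')\ge\frac{B(S)-\delta+B(S')}{\lambda}
=\frac{\Pr[\text{pass}]-\delta}{\lambda}\ge\frac{\gamma}{2\lambda}\ge\mu .
\]

For the second part, let $W$ be the set of all points $(\ell(\dec(\sigma)),\sigma)$ with $\dec(\sigma)\ne\bot$. The mass of $B$ outside $W\cup\{\bot\}$ is at most $\eta$. Hence $\ov(A,B)\le A(W)+\eta$. By linearity, a sample of $A$ lies in $W$ exactly when $\dec(\sigma)\ne\bot$ and $\ell(\dec(\sigma)+z)=v$. So $A(W)=\nu(\ell^{-1}(v))$.
\end{proof}

\subsection{Checking the disclosed assignments}

When $\psi$ is unsatisfiable we have no control over $\nu$, and the obfuscator may disclose any assignments it likes. We separate the likely ones by hashing, and then find a violated clause for each.

\begin{lemma}\label{lem:unique}
There is a polynomial time map from inputs $\psi$ of {\sc UniqueSAT} to pairs with the following properties.
\begin{itemize}
\item On YES instances the distance is at most $1/3$.
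\item On NO instances the distance is at least $2/3$, provided that $\eta\le\mu/18$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\psi$ has at least one clause and that no clause is empty. Let $t$ be the least integer with $2^t\ge3240/\mu^2$, so that $2^t$ is polynomial in $n$. Choose a uniformly random linear map $H\colon\B^n\to\B^t$.

For a bucket $\xi\in\B^t$ and a literal ``$u_j=e$'', let $Q(\xi,j,e)$ be the pair $(A_{\ell,v},B_\ell)$ with
\[
\ell(u)=(Hu,\,u_j),\qquad v=(\xi,e).
\]
Consider the formula
\[
\Phi_H=\bigvee_{\xi\in\B^t}\ \ \bigwedge_{\text{clauses $K$ of $\psi$}}\ \ \bigvee_{\text{literals ``$u_j=e$'' of $K$}}Q(\xi,j,e).
\]
The reduction applies Lemma~\ref{lem:formula} to $\Phi_H$ and publishes the coins that define $H$.

In the YES case, let $u$ be the satisfying assignment and let $\xi=Hu$. Every clause has a literal that is true under $u$. By the first part of Lemma~\ref{lem:overlap}, the leaf for this literal and the bucket $\xi$ is high. So the high leaves make $\Phi_H$ true for every $H$, and the distance is at most $1/10$.

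In the NO case, note that $\nu$ does not depend on $H$. For each bucket $\xi$ with $H^{-1}(\xi)\neq\emptyset$, let $u^\xi$ maximize $\nu$ on $H^{-1}(\xi)$. Let $M_\xi=\nu(H^{-1}(\xi))$, and let $\rho_\xi=M_\xi-\nu(u^\xi)$ be the remaining mass. Then
\[
\sum_{\substack{u\ne u'\\ Hu=Hu'=\xi}}\nu(u)\nu(u')
\ \ge\ M_\xi^2-M_\xi\,\nu(u^\xi)\ =\ M_\xi\rho_\xi\ \ge\ \rho_\xi^2 .
\]
Two distinct strings collide under $H$ with probability $2^{-t}$, so $\E_H\sum_\xi\rho_\xi^2\le2^{-t}$. By Markov's inequality, with probability at least $9/10$ every $\rho_\xi$ is at most $\sqrt{10\cdot2^{-t}}\le\mu/18$. Fix such an $H$.

Since $\psi$ is unsatisfiable, $u^\xi$ violates some clause $K$. For every literal ``$u_j=e$'' of $K$, the set $\{u: Hu=\xi,\ u_j=e\}$ does not contain $u^\xi$, and so has $\nu$-mass at most $\rho_\xi$. By the second part of Lemma~\ref{lem:overlap}, the leaf $Q(\xi,j,e)$ has overlap at most $\mu/18+\eta\le\mu/9$ and is low. If $H^{-1}(\xi)$ is empty, then all leaves for $\xi$ have overlap at most $\eta$ and are low.

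The low leaves therefore make $\Phi_H$ false, and the distance for this $H$ is at least $9/10$. Averaging over $H$, the distance is at least $81/100$.
\end{proof}

\subsection{General formulas}

It remains to remove the promise. By the theorem of Valiant and Vazirani \cite{VV}, there is a polynomial $p$ and a randomized polynomial time map from CNF formulas $\varphi$ of length $m$ to CNF formulas $\psi$ with two properties. If $\varphi$ is unsatisfiable, so is $\psi$. If $\varphi$ is satisfiable, then $\psi$ has exactly one satisfying assignment with probability at least $1/p(m)$.

Let $n(m)$ be an increasing polynomial that bounds the numbers of variables and clauses of $\psi$. Given any $n\ge n(m)$, we can add variables that are fixed by unit clauses, so that $\psi$ has exactly $n$ variables and at most $2n$ clauses. This does not change the number of satisfying assignments.

\begin{lemma}\label{lem:sat}
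Let $m$ be large and let $n\ge n(m)$. From a formula $\varphi$ of length $m$ we can build, in time polynomial in $n$, a pair with the following properties.
\begin{itemize}
\item If $\varphi$ is satisfiable, the distance is at most $1/10$.
\item If $\varphi$ is unsatisfiable and $\eta\le\mu/18$ at length $n$, the distance is at least $9/10$.
\end{itemize}
\end{lemma}

\begin{proof}
Generate $\psi$ as above, apply Lemma~\ref{lem:unique}, polarize to error $2^{-m}$, and publish the coins that produced $\psi$. In the first case the overlap is at least $(1-2^{-m})/p(m)\ge1/(2p(m))$. In the second case it is at most $2^{-m}$. Now apply Lemma~\ref{lem:formula} to this single pair, with the threshold $1/(2p(m))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If one-way functions exist, the advantage $\kappa$ in Lemma~\ref{lem:decode} is negligible. Both $\theta$ and $\mu$ are inverse polynomial, so $\eta\le\mu/18$ for all large $n$. Lemma~\ref{lem:sat} with $n=n(m)$ is then a Karp reduction from unsatisfiability to {\sc SD}, once the finitely many short formulas are decided directly. Hence $\co\np\subseteq\szk$, and $\np\subseteq\szk$ follows by closure under complement.
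\end{proof}

\section{Obfuscation under Worst-Case Assumptions}

We now prove Theorem~\ref{thm:aux}. Observe that pseudorandomness was used only to bound $\eta$, and that $\eta$ matters only when the formula is unsatisfiable. So we can let the prover choose the pseudorandom function. The protocol has the same shape as the one for worst-start convergence in \cite{BBM}: the prover names two distributions, and then shows that it can tell them apart.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Let $\{G_\alpha\}$ be an auxiliary-input one-way function. For the second part of the theorem, it is the infinitely-often one given by \cite{Ost}.

Apply the construction of Theorem~\ref{thm:prf} to $G_\alpha$, with $n=|\alpha|$. Its algorithms run in polynomial time given $\alpha$, and the first property in Theorem~\ref{thm:prf} holds for every $\alpha$. Its security reduction is uniform and treats the one-way function as a black box. Thus a distinguisher with a given inverse polynomial advantage on $\alpha$ yields an inverter with inverse polynomial success on the same $\alpha$.

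Call $\alpha$ \emph{good} if the resulting family has $\eta\le\mu/18$. By Lemma~\ref{lem:decode}, a long enough $\alpha$ is good whenever one fixed distinguisher has advantage below one fixed inverse polynomial. So good strings exist at all large lengths in the first part of the theorem, and at infinitely many lengths in the second.

On a formula $\varphi$ of large length $m$, the protocol is as follows. Short formulas are decided directly.
\begin{itemize}
\item[{\bf P:}] Send a string $\alpha$ with $n(m)\le|\alpha|\le n(m+1)$.
\item[{\bf V:}] Build the pair of Lemma~\ref{lem:sat} from the family given by $\alpha$, with $n=|\alpha|$. Select one of its two distributions at random and send a sample from it.
\item[{\bf P:}] Name the distribution that was selected.
\item[{\bf V:}] Accept if the answer is right.
\end{itemize}
If the pair has distance $d$, the best acceptance probability is $(1+d)/2$. If $\varphi$ is satisfiable, then $d\le1/10$ for every $\alpha$, so the verifier accepts with probability at most $0.55$. If $\varphi$ is unsatisfiable and the allowed range contains a good $\alpha$, the prover sends it and is accepted with probability at least $0.95$.

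The ranges $[n(m),n(m+1)]$ cover all large lengths. So completeness holds for all large $m$ in the first part, and for infinitely many $m$ in the second. The protocol has a constant number of rounds, and can therefore be converted into an $\am$ protocol \cite{GS,BM}.
\end{proof}

\end{document}
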